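\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3.3cm,vmargin={2.6cm,3.2cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mi}{M^{({\rm i})}}
\newcommand{\Sig}{\widehat{\Sigma}_{\rm e}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\sc Exponential decay and the recovery of $\delta$-type couplings
from the scattering matrix of a quantum graph
\footnotetext{Mathematics Subject Classification: 34L25, 34B45, 81Q35}
\footnotetext{Keywords: Quantum graphs; Inverse scattering; Weyl matrix;
Resolvent identity}}
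\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\bigskip
We give a short proof of the theorem of Cherednichenko, Kiselev and Silva
that the scattering matrix of a finite non-compact quantum graph with
rationally independent edge lengths determines its $\delta$-type coupling
constants constructively. The constants are obtained from the resolvent
identity, in order of their distance from a lead. They may be complex, and
the reconstruction requires only that these distances be distinct.

\section{Introduction}

A differential operator on a metric graph is specified by the graph, the
potentials on its edges and the conditions at its vertices, and each of
these gives rise to an inverse problem. Gutkin and Smilansky \cite{GS}
brought out the r\^{o}le of rationally independent edge lengths in the
recovery of the graph. For trees, Avdonin and Kurasov \cite{AK} introduced
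a reconstruction that works inwards from the leaves. Vertex conditions were
studied by Kostrykin and Schrader \cite{KS}. Using an expansion over walks,
they showed that on a graph with rationally independent lengths and no
loops the scattering matrix determines Haar-almost every set of local
conditions, up to gauge.

For conditions of $\delta$-type with arbitrary real constants, a
constructive solution is due to Cherednichenko, Kiselev and Silva
\cite[Theorem 8.3]{CKS}; see also the survey \cite{CEKRS}. Building on work
of Ershova, Karpenko and Kiselev ({\it e.g.} \cite{EKK}), they pass from
the scattering matrix to a Robin-to-Dirichlet map, regard one of its entries
as a function of the edge lengths, and contract the edges of a spanning
tree one after another. We know of no other proof of their theorem.

The purpose of this note is to show that the constants can be read off
without deforming the graph. At the energy $-\tau^2$, changing the
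constant at a vertex at distance $\rho$ from a lead changes the
corresponding diagonal entry of the Robin-to-Dirichlet map by an amount of
exact order $\tau^{-2}\exp(-2\tau\rho)$. If the distances are distinct, the
nearest unknown constant therefore dominates all the others. The argument
also covers complex constants, a case set aside in \cite{CKS}. So as to
obtain the whole of their statement, we add a direct proof of their
contraction formula, although our reconstruction does not use it.

Two borrowed ideas are involved. The link between exponential closeness of
Weyl functions and local agreement of coefficients is that of the local
Borg--Marchenko theorem of Simon \cite{Simon}; see Bennewitz \cite{Ben} for
a short proof, and Damanik, Fang and Sukhtaiev \cite{DFS} for a version for
a class of quantum graphs. Conjugation by an exponential weight is the
device of Combes and Thomas \cite{CT}, and such weights are used for decay
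estimates on metric graphs in \cite{EHS, HM}. No result of these works, or
of \cite{CKS}, is assumed below.

Section \ref{sec:graphs} fixes the notation and the data of the problem.
Section \ref{sec:scattering} expresses the Robin-to-Dirichlet map through
the scattering matrix. Section \ref{sec:inverse} recovers the coupling
constants and ends with the full statement, Theorem \ref{thm:main}.

\section{Quantum graphs and their Weyl matrices}
\label{sec:graphs}

Throughout, $\G$ is a known finite connected metric graph with vertices
$V_1,\dots,V_N$; loops and multiple edges are allowed. Some vertices, among
them $V_1$, carry one semi-infinite edge (a \emph{lead}) and are called
\emph{external}. Removing the leads leaves the compact part
$\G^{({\rm i})}$, whose edges $e$ have lengths $l_e>0$. Let $d_m$ be the
degree of $V_m$ in $\G^{({\rm i})}$, loops being counted twice, and let
$D=\diag(d_1,\dots,d_N)$. We assume that there is a compact
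edge,\footnote{Otherwise $N=1$, and the formulae below give
$\Sig(k^2)=(ik+a_1)/(ik-a_1)$ and $1/f_a=-a_1$, so that the problem is
trivial.} so that all $d_m\ge1$. We write $\ve_1,\dots,\ve_N$ for the
standard basis of $\C^N$, and $P$ for the orthogonal projection onto the
coordinates of the external vertices.

For $a\in\C^N$, consider the operator $-d^2/dx^2$ on functions continuous
on $\G$ and subject to the $\delta$-type conditions
\[
\sum\partial_nu(V_m)=a_mu(V_m),\qquad m=1,\dots,N,
\]
where the sum is over the derivatives directed from $V_m$ into the adjacent
edges. Put $\varkappa=\diag(a_1,\dots,a_N)$. As the spectral parameter we
use $k=\sqrt z$.

If $-u''=k^2u$ on $[0,l]$, then
$u'(0)=ku(0)\tan(kl/2)-k\bigl(u(0)-u(l)\bigr)/\sin kl$. Hence the Weyl
matrix of $\G^{({\rm i})}$, which takes the vertex values of a continuous
solution to its sums of derivatives, is
\begin{equation}
\label{eq:M}
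\Mi(k)=\sum_{e}\Bigl\{k\tan\frac{kl_e}{2}\,
\bigl(\ve_p\ve_p^\top+\ve_q\ve_q^\top\bigr)
-\frac{k}{\sin kl_e}\,(\ve_p-\ve_q)(\ve_p-\ve_q)^\top\Bigr\},
\end{equation}
where $V_p,V_q$ are the ends of the compact edge $e$. This matrix is
symmetric, meromorphic and even in $k$, and real for real $k$. For $\tau>0$
set $Q_a(\tau):=\varkappa-\Mi(i\tau)$, that is,
\begin{equation}
\label{eq:Q}
Q_a(\tau)=\varkappa+\sum_{e}\Bigl\{\tau\tanh\frac{\tau l_e}{2}\,
\bigl(\ve_p\ve_p^\top+\ve_q\ve_q^\top\bigr)
+\frac{\tau}{\sinh\tau l_e}\,(\ve_p-\ve_q)(\ve_p-\ve_q)^\top\Bigr\}.
\end{equation}
It follows that
\begin{equation}
\label{eq:asymp}
Q_a(\tau)=\tau D+\varkappa+o(1),\qquad\tau\to+\infty,
\end{equation}
and in particular $Q_a(\tau)$ is invertible for large $\tau$.

\begin{definition}
The \emph{Robin-to-Dirichlet map} of the external vertices is the
meromorphic function $R_a(k):=P\bigl(\Mi(k)-\varkappa\bigr)^{-1}P$, with
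values in the operators on $\ran P$. Its $(1,1)$ entry is denoted by
$f_a(k)$.
\end{definition}

\begin{definition}
For $k>0$ let $M:=\Mi(k)+ikP$. As in \cite{CKS}, the \emph{scattering
matrix} relative to the Kirchhoff conditions $a=0$ is the operator
\begin{equation}
\label{eq:Sigma}
\Sig(k^2):=P(M-\varkappa)^{-1}(M^*-\varkappa)(M^*)^{-1}MP
\end{equation}
on $\ran P$.
\end{definition}

The inverse problem is to find $a$, given $\G$ and the values $\Sig(s)$ for
almost all $s>0$.

\section{Scattering matrix and the Robin-to-Dirichlet map}
\label{sec:scattering}

Introduce the Cayley transform $S_a:=(I+ikR_a)^{-1}(I-ikR_a)$, and note
that $S_0$ depends on the graph alone. The inversion formula below is that
of \cite[Theorem 8.1]{CKS}; for general relations between scattering
matrices and Weyl functions see \cite{BMN}.

\begin{proposition}
\label{prop:cayley}
For all $k>0$ outside a discrete set, $\Sig(k^2)=S_a(k)S_0(k)^{-1}$ and
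\begin{equation}
\label{eq:R}
R_a(k)=\frac1{ik}\Bigl(2\bigl(I+\Sig(k^2)S_0(k)\bigr)^{-1}-I\Bigr).
\end{equation}
Thus $\Sig$ determines $R_a$ on $\C$ by meromorphic continuation.
\end{proposition}

\begin{proof}
Let $L=\Mi-\varkappa$. By \eqref{eq:asymp}, $L$ and $L+ikP$ are invertible
at $k=i\tau$ for large $\tau$. Since $L$ is even, $L-ikP$ is invertible at
$k=-i\tau$. All three are therefore invertible off a discrete set, and the
same is true for $a=0$. For the remaining $k>0$ we have $M^*=\Mi-ikP$, so
\[
X_a:=(M-\varkappa)^{-1}(M^*-\varkappa)=(I+ikL^{-1}P)^{-1}(I-ikL^{-1}P).
\]
The matrices $I\pm ikL^{-1}P$ leave $\ker P$ invariant, and on such
matrices the compression $X\mapsto PXP$ is multiplicative. It sends
$I\pm ikL^{-1}P$ to $I\pm ikR_a$, hence $X_a$ to $S_a$, and hence
$X_aX_0^{-1}$ to $S_aS_0^{-1}$. This is the first claim. The second follows
from $I+S_a=2(I+ikR_a)^{-1}$.
\end{proof}

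\begin{remark}
Suppose that a solution on $\G$ has vertex values $w$ and equals
$\phi\exp(-ikx)+\psi\exp(ikx)$ on the leads, where $\phi,\psi\in\ran P$.
The vertex conditions read $Pw=\phi+\psi$ and $Lw+ik(\psi-\phi)=0$, whence
$\psi=-S_a\phi$. So \eqref{eq:Sigma} is the quotient of the usual
plane-wave scattering matrices for $a$ and for $0$. Its derivation from
wave operators, given in \cite{CKS}, is not needed for the inverse problem.
\end{remark}

\section{Recovery of the coupling constants}
\label{sec:inverse}

Let $\rho_m$ be the distance in $\G$ from $V_1$ to $V_m$, and number the
vertices so that $0=\rho_1<\rho_2\le\dots\le\rho_N$. Define recursively
\begin{equation}
\label{eq:c}
c_1=\frac1{d_1},\qquad c_m=\frac2{d_m}\sum c_j,\quad m\ge2,
\end{equation}
where the sum has one term for each edge $e$ joining $V_m$ to a vertex
$V_j$ with $\rho_m=\rho_j+l_e$. The last edge of a shortest path to $V_m$
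is of this kind, so all $c_m$ are positive. They do not depend on $a$.

\begin{lemma}
\label{lem:decay}
For every $a\in\C^N$, the vector $u^a(\tau):=Q_a(\tau)^{-1}\ve_1$ satisfies
\[
\lim_{\tau\to+\infty}\tau\exp(\tau\rho_m)\,u^a_m(\tau)=c_m,
\qquad m=1,\dots,N.
\]
\end{lemma}

\begin{proof}
Put $W=\diag\bigl(\exp(\tau\rho_m)\bigr)$ and $T(\tau)=\tau^{-1}WQ_aW^{-1}$.
By \eqref{eq:asymp}, $T_{mm}(\tau)\to d_m$. For $m\ne j$, formula
\eqref{eq:Q} gives
\[
T_{mj}(\tau)=-\sum_{e\text{ joining }V_m,V_j}
\frac{\exp\bigl(\tau(\rho_m-\rho_j)\bigr)}{\sinh\tau l_e}.
\]
Here $\rho_m-\rho_j\le l_e$ by the triangle inequality. Each fraction tends
to $2$ in the case of equality and to $0$ otherwise. Thus $T(\tau)$
converges to a lower triangular matrix $T$ with the non-zero diagonal
entries $d_m$, and \eqref{eq:c} says that $Tc=\ve_1$. Since $W\ve_1=\ve_1$,
we obtain $\tau Wu^a=T(\tau)^{-1}\ve_1\to c$.
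\end{proof}

\begin{theorem}
\label{thm:recursion}
Suppose that $\rho_1,\dots,\rho_N$ are distinct. Then, for $m=1,\dots,N$,
\begin{equation}
\label{eq:recursion}
a_m=\frac1{c_m^2}\lim_{\tau\to+\infty}\tau^2\exp(2\tau\rho_m)
\bigl(f_a(i\tau)-f_{(a_1,\dots,a_{m-1},0,\dots,0)}(i\tau)\bigr).
\end{equation}
Consequently $f_a$ determines $a_1,a_2,\dots,a_N$ in turn.
\end{theorem}

\begin{proof}
We have $f_a(i\tau)=-\ve_1^\top Q_a^{-1}\ve_1$. For any $b\in\C^N$, the
resolvent identity and the symmetry of $Q_b$ yield
\begin{equation}
\label{eq:resolvent}
f_a(i\tau)-f_b(i\tau)=\ve_1^\top Q_b^{-1}(Q_a-Q_b)Q_a^{-1}\ve_1
=\sum_{j=1}^N(a_j-b_j)\,u^a_j(\tau)\,u^b_j(\tau).
\end{equation}
Take $b=(a_1,\dots,a_{m-1},0,\dots,0)$ and multiply by
$\tau^2\exp(2\tau\rho_m)$. The terms with $j<m$ vanish. By Lemma
\ref{lem:decay}, the term with $j=m$ tends to $a_mc_m^2$, and those with
$j>m$ tend to zero, because $\rho_j>\rho_m$. Finally, $f_b$ is computed
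from \eqref{eq:M} and the constants already found.
\end{proof}

Proposition \ref{prop:cayley} and Theorem \ref{thm:recursion} solve the
inverse problem. We now verify the contraction formula of \cite{CKS}, by a
single change of basis. (A general theory of shrinking edges is developed
in \cite{BLS}.) Limits of $f_a$ are taken in the Riemann sphere, with
$1/\infty=0$.

\begin{proposition}
\label{prop:contraction}
Let $\gamma$ be a path from $V_1$ through $n$ distinct vertices, and put
\[
a_\gamma=\sum_{V_j\in\gamma}a_j,\qquad
d_\gamma=\sum_{V_j\in\gamma}d_j-2(n-1).
\]
For all large $\tau$, the quantity $f_a(i\tau)$ has a limit
$f_a^\gamma(i\tau)$ as the lengths of the edges of $\gamma$ tend to zero,
jointly or successively in any order, and
\[
-1/f_a^\gamma(i\tau)=\tau d_\gamma+a_\gamma+o(1),\qquad\tau\to+\infty.
\]
\end{proposition}

\begin{proof}
For this proof only, renumber the vertices so that $\gamma$ visits
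$V_1,\dots,V_n$ in this order. Let $l_j$, $2\le j\le n$, be the length of
its edge from $V_{j-1}$ to $V_j$. By \eqref{eq:Q},
\[
Q_a=Q'+Z+\sum_{j=2}^n\frac{\tau}{\sinh\tau l_j}\,
(\ve_j-\ve_{j-1})(\ve_j-\ve_{j-1})^\top,
\]
where $Q'$ is the matrix \eqref{eq:Q} with the edges of $\gamma$ omitted,
and $Z$ is continuous in $l=(l_2,\dots,l_n)$ and vanishes at $l=0$.

Let $C$ be the invertible matrix whose $j$th column is $\ve_j+\dots+\ve_n$
for $j\le n$ and $\ve_j$ for $j>n$. Then $C^\top\ve_1=\ve_1$ and
$C^\top(\ve_j-\ve_{j-1})=\ve_j$ for $2\le j\le n$. Let $E$ be the diagonal
matrix with $E_{jj}=\tau^{-1}\sinh\tau l_j$ for $2\le j\le n$ and
$E_{jj}=1$ otherwise. The matrix
\[
B:=EC^\top Q_aC=EC^\top(Q'+Z)C+\sum_{j=2}^n\ve_j\ve_j^\top
\]
is continuous on $l\in[0,\infty)^{n-1}$. Since $C^\top$ and $E$ fix
$\ve_1$, the matrices $B^{-1}$ and $Q_a^{-1}$ have the same $(1,1)$ entry.
Cramer's rule gives $-1/f_a(i\tau)=\det B/\det B^\circ$, where ${}^\circ$
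denotes deletion of the first row and column.

At $l=0$ the $j$th row of $B$ is $\ve_j^\top$ for $2\le j\le n$. The two
determinants then equal $\det\widetilde Q$ and $\det\widetilde Q^\circ$,
where $\widetilde Q$ is the submatrix of $C^\top Q'C$ with indices
$1,n+1,\dots,N$ (an empty determinant is $1$). Applying \eqref{eq:asymp} to
$Q'$, we find
\[
\widetilde Q=\diag\bigl(\tau d_\gamma+a_\gamma,\
\tau d_{n+1}+a_{n+1},\ \dots,\ \tau d_N+a_N\bigr)+o(1).
\]
For large $\tau$, therefore, $\det\widetilde Q^\circ\ne0$, so that
$1/f_a(i\tau)$ extends continuously to a neighbourhood of $l=0$. This gives
the joint and the successive limits. Moreover
$(\widetilde Q^\circ)^{-1}=O(\tau^{-1})$, so by the Schur complement
formula
$\det\widetilde Q/\det\widetilde Q^\circ=\widetilde Q_{11}+o(1)
=\tau d_\gamma+a_\gamma+o(1)$.
\end{proof}

To state the full result, choose any spanning tree of $\G^{({\rm i})}$. Let
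$\gamma_m$ be the path in it from $V_1$ to $V_m$, and $N^{(m)}$ the number
of vertices of $\gamma_m$.

\begin{theorem}
\label{thm:main}
Let $\G$ be connected, with rationally independent lengths of compact
edges, and let $a\in\C^N$. Then $\Sig(s)$, given for almost all $s>0$,
determines the Robin-to-Dirichlet map and the matrix $\varkappa$ uniquely
and constructively, by \eqref{eq:R} and \eqref{eq:recursion}. It also
determines the functions $f_a^{\gamma_m}$, and the
identities\footnote{The degrees here must be those of the compact part,
with the leads not counted. This is how they arise in the proof in
\cite{CKS}.}
\begin{equation}
\label{eq:paths}
\sum_{V_j\in\gamma_m}a_j=\lim_{\tau\to+\infty}\Biggl\{-\tau\Bigl(
\sum_{V_j\in\gamma_m}d_j-2\bigl(N^{(m)}-1\bigr)\Bigr)
-\frac1{f_a^{\gamma_m}(i\tau)}\Biggr\},\qquad m=1,\dots,N,
\end{equation}
hold and determine $a_1,\dots,a_N$.
\end{theorem}

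\begin{proof}
If $\rho_p=\rho_q$, then by rational independence a shortest path from
$V_1$ to $V_p$ and one from $V_1$ to $V_q$ have the same set of edges. A
path from $V_1$ without self-intersections is determined by its set of
edges, so $p=q$. Proposition \ref{prop:cayley} and Theorem
\ref{thm:recursion} now give $R_a$ and $a$, and with them every
$f_a^{\gamma_m}$. The identities \eqref{eq:paths} are Proposition
\ref{prop:contraction}. The first of them gives $a_1$, and for $m\ge2$ we
obtain $a_m$ by subtracting from the $m$th the identity for the parent of
$V_m$ in the tree.
\end{proof}

\begin{remark}
1. The right-hand side of \eqref{eq:paths} is also determined by $f_a$
without first finding $a$, which is how it is used in \cite{CKS}. By
\eqref{eq:M}, $f_a(k)=F\bigl(k,(\exp(ikl_e))_e\bigr)$, where $F$ is a
rational function that does not depend on the lengths. Under rational
independence, distinct monomials in $k$ and the $\exp(ikl_e)$ have distinct
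orders of growth along $k=i\tau$. No non-zero polynomial in them vanishes
identically, so $F$ is the only rational function that represents $f_a$ in
this way. The lengths can then be varied in $F$.

2. Rational independence entered the recursion \eqref{eq:recursion} only
through the distinctness of the $\rho_m$. The latter holds, for example,
for a chain of unit edges with a lead at one end. It cannot simply be
dropped: if two vertices of degree one in $\G$ are joined to $V_1$ by edges
of equal length, then exchanging their constants leaves $\Sig$ unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S. Avdonin, P. Kurasov. Inverse problems for quantum trees.
{\it Inverse Probl. Imaging} 2 (2008), 1--21.

\bibitem{BMN} J. Behrndt, M. M. Malamud, H. Neidhardt. Scattering matrices
and Weyl functions. arXiv:math-ph/0604013.

\bibitem{Ben} C. Bennewitz. A proof of the local Borg--Marchenko theorem.
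{\it Comm. Math. Phys.} 218 (2001), 131--132.

\bibitem{BLS} G. Berkolaiko, Y. Latushkin, S. Sukhtaiev. Limits of quantum
graph operators with shrinking edges. arXiv:1806.00561.

\bibitem{CEKRS} K. D. Cherednichenko, Yu. Yu. Ershova, A. V. Kiselev,
V. A. Ryzhov, L. O. Silva. Asymptotic analysis of operator families and
applications to resonant media. arXiv:2204.01199.

\bibitem{CKS} K. D. Cherednichenko, A. V. Kiselev, L. O. Silva. Functional
model for extensions of symmetric operators and applications to scattering
theory. arXiv:1703.06220.

\bibitem{CT} J. M. Combes, L. Thomas. Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators. {\it Comm. Math.
Phys.} 34 (1973), 251--270.

\bibitem{DFS} D. Damanik, L. Fang, S. Sukhtaiev. Zero measure and singular
continuous spectra for quantum graphs. arXiv:1906.02088.

\bibitem{EKK} Yu. Ershova, I. I. Karpenko, A. V. Kiselev. Isospectrality
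for graph Laplacians under the change of coupling at graph vertices.
arXiv:1405.2997.

\bibitem{EHS} P. Exner, M. Helm, P. Stollmann. Localization on a quantum
graph with a random potential on the edges. arXiv:math-ph/0612087.

\bibitem{GS} B. Gutkin, U. Smilansky. Can one hear the shape of a graph?
arXiv:nlin/0105020.

\bibitem{HM} E. M. Harrell II, A. V. Maltsev. On Agmon metrics and
exponential localization for quantum graphs. arXiv:1508.06922.

\bibitem{KS} V. Kostrykin, R. Schrader. The inverse scattering problem for
metric graphs and the traveling salesman problem. arXiv:math-ph/0603010.

\bibitem{Simon} B. Simon. A new approach to inverse spectral theory, I.
Fundamental formalism. {\it Ann. of Math.} 150 (1999), 1029--1057.

\end{thebibliography}
\end{document}
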